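\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,array}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ove}[1]{\overline{#1}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
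\numberwithin{equation}{section}

\title{K-moduli of degree one del Pezzo surfaces with their 240 lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for all $0\le c<\frac1{240}$, the K-moduli stack of the pairs $(X,cD)$, where $X$ is a del Pezzo surface of degree one and $D$ is the sum of its lines. There are exactly two walls, $c=\frac1{1104}$ and $c=\frac1{348}$. We list all K-semistable pairs, describe the wall crossing morphisms, and show that all the K-moduli spaces are GIT quotients of a single projective variety by $\SL(2)$. This settles a question of Zhao in the one remaining degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth del Pezzo surface $X$ of degree $d\le4$, the sum $D$ of the lines is a multiple of $-K_X$. Giving $D$ a weight $c$ produces a family of compactifications of the moduli space of these surfaces. For large $c$ they are moduli spaces of KSBA stable pairs (cf. \cite{HKT09,GKS21}). For small $c$ the pair $(X,cD)$ is log Fano, and its K-semistable degenerations form a stack $\mc M^K_{d,c}$ with a projective good moduli space $\ove M^K_{d,c}$. At $c=0$ one recovers the spaces of Odaka, Spotti and Sun \cite{OSS16}. Zhao \cite{Zha23} raised the following problem.

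\begin{ques}\leavevmode
\begin{enumerate}[(1)]
\item What is the space $\ove M^K_{d,c}$, and which pairs does it parameterize?
\item At which values of $c$ does it change?
\end{enumerate}
\end{ques}

Zhao proved that nothing changes when $d=2,3,4$. For $d=1$, where the range is $0\le c<\frac1{240}$, he showed that surfaces with an $A_7$-point force a wall somewhere below $\frac1{288}$. The number and the position of the walls, and the pairs that appear beyond them, were left open.

We answer both parts of the question for $d=1$. Put
\[
c_0=0,\qquad c_1=\frac1{1104},\qquad c_2=\frac1{348},
\]
and consider, for $N=7,8,9$, the surfaces
\[
T_N=\{pq=u^{18-2N}v^N\}\subset\mb P(1,2,9,9),\qquad W=\{w^2=x^2z^2+y^4z\}\subset\mb P(1,1,2,3).
\]

\begin{theorem}\label{A} \textup{(Theorem \ref{stack}, Proposition \ref{fibers})}
The walls of $\mc M^K_{1,c}$ in $(0,\frac1{240})$ are exactly $c_1$ and $c_2$. The morphisms $\phi_i^{\pm}\colon\ove M^K_{1,c_i\pm\varepsilon}\to\ove M^K_{1,c_i}$ between these eight-dimensional spaces are isomorphisms away from the following points, over which the fibers are the loci of surfaces with the indicated singularities.
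\begin{center}\upshape
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|l|}\hline
$c_i$&point&fiber of $\phi_i^-$&fiber of $\phi_i^+$\\\hline
$0$&$T_9$&&$2\times\frac19(1,2)$; dimension $7$\\
$0$&$W$&&$\frac18(1,3)$; dimension $6$\\
$1/1104$&$T_8$&$A_7$; dimension $1$&$2\times\frac19(1,2)+\frac14(1,1)$; dimension $6$\\
$1/348$&$T_7$&$A_6$; dimension $2$&$2\times\frac19(1,2)+\frac18(1,3)$; dimension $5$\\\hline
\end{tabular}
\end{center}
\end{theorem}

In particular, the forgetful map $\ove M^K_{1,\varepsilon}\to\ove M^K_{1,0}$ contracts a divisor, whereas for $d\ge2$ it is an isomorphism.

Call a normal surface \emph{admissible} if it is isomorphic to a complete intersection
\begin{equation}\label{ci}
X_{s,R}=\{s_1p+s_2q=xz-y^3,\ \ pq=R(x,y,z)\}\subset\mb P(1,1,2,3,3),
\end{equation}
where $s=(s_1,s_2)\in\mb C^2$ and $\deg R=6$, and its singular points are of type $A_n$, $D_4$, $\frac14(1,1)$, $\frac18(1,3)$ or $\frac19(1,2)$. If $s_1s_2\neq0$, the surface is a double cover of $\mb P(1,1,2)$. In that case an $A_7$-point is called \emph{separating} if it lies over a component of the branch curve of the form $z=Q(x,y)$. All other singular points are \emph{nonseparating}. Set
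\begin{align*}
c_+(X)&=\begin{cases}
0&\text{if $X$ has an $A_8$-point or a separating $A_7$-point,}\\
c_1&\text{if $X$ has a nonseparating $A_7$-point,}\\
c_2&\text{if $X$ has an $A_6$-point,}\\
\frac1{240}&\text{otherwise,}
\end{cases}\\
c_-(X)&=\begin{cases}
c_1&\text{if $X$ has both a $\frac19(1,2)$-point and a $\frac14(1,1)$-point,}\\
c_2&\text{if $X$ has both a $\frac19(1,2)$-point and a $\frac18(1,3)$-point,}\\
0&\text{otherwise.}
\end{cases}
\end{align*}

\begin{theorem}\label{B} \textup{(Corollary \ref{section}, Theorem \ref{stack})}
On an admissible surface $X$, the limit $D_X$ of the sum of the lines does not depend on the smoothing. For $0<c<\frac1{240}$, a pair $(X,cD)$ belongs to $\mc M^K_{1,c}$ if and only if
\[
X\text{ is admissible},\qquad D=D_X,\qquad c_-(X)\le c\le c_+(X).
\]
Forgetting $D$ embeds $\mc M^K_{1,c}$ as an open substack of the stack of del Pezzo surfaces. In particular, $\mc M^K_{1,c}$ is smooth and $\ove M^K_{1,c}$ is normal.
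\end{theorem}

\begin{theorem}\label{C} \textup{(Theorem \ref{GIT})}
There is an explicit normal projective $\SL(2)$-variety $\Gamma$, finite over a subvariety of a product of two projective spaces, such that
\[
\ove M^K_{1,c}\simeq\Gamma\git_{\mc O(1,\gamma(c))}\SL(2),\qquad\gamma(c)=\frac{1-96c}{2+816c},
\]
for every rational $0\le c<\frac1{240}$.
\end{theorem}

The only classification we use is the list of surfaces that can occur at $c=0$, due to \cite{OSS16}, where $T_9$ and $W$ already appear. The $\delta$-invariants of the Du Val surfaces without boundary are computed in \cite{Den24}. Two recent papers find closely related birational geometry for other moduli problems. Ascher, DeVleming, Luo, Liu and Zhao \cite{ADLLZ26} determine the K-moduli of $(3,3)$-curves on a quadric and recover $\ove M^K_{1,0}$ by wall crossing. The branch curves of $T_9$, $W$, $T_8$ and $T_7$ occur at their last walls. Hattori and Maeda \cite{HM26} compactify the moduli of rational elliptic surfaces by weighting the discriminant against the $j$-map, and they flip the strata with fibers $I_7$ and $I_8$. Our variety $\Gamma$ is built from the same data and one further covariant, which tells the two kinds of $A_7$-points apart. The boundary in these two papers is not the sum of the lines, and our proofs do not depend on them.

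Most of our work goes into controlling the lines on non-Gorenstein surfaces. Section \ref{surfaces} describes the admissible surfaces. Section \ref{lines} shows that $D_X$ is well defined, computes it, and proves that $(X,\frac1{240}D_X)$ is log canonical unless $X$ has an $A_n$-point with $n\ge6$. Section \ref{covariants} constructs $\Gamma$, and Section \ref{walls} proves the three theorems.

\section{Preliminaries}

\begin{convention}
The ground field is $\mb C$, and the terminology for singularities is that of \cite{KM98}. The coefficient $c$ is a rational number in $[0,\frac1{240})$, and $0<\varepsilon\ll1$. We write $V_d$ for the space of binary forms of degree $d$ in $x,y$. Given weights on the variables, the \emph{weight} of a function is the least weight of its monomials, and its \emph{initial form} is its part of that weight.
\end{convention}

Let $X$ be a klt del Pezzo surface of degree one and let $D\in|-240K_X|$. For a divisorial valuation $v$ put
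\[
S_X(v)=\int_0^\infty\vol(-K_X-tv)\,dt,\qquad\beta_c(v)=A_X(v)-c\,v(D)-(1-240c)S_X(v).
\]
We collect the standard facts that we need; a general reference is \cite{Xu25}.

\begin{theorem}\label{facts}\leavevmode
\begin{enumerate}[(1)]
\item \textup{(\cite{Fuj19,Li17})} The pair $(X,cD)$ is K-semistable if and only if $\beta_c(v)\ge0$ for all $v$. Hence these $c$ form an interval. If it is nonempty and $(X,\frac1{240}D)$ is log canonical, then it extends up to $\frac1{240}$.
\item \textup{(\cite[Proposition 2.13]{ADL24})} If $(X,cD)$ is K-polystable, $c>0$, and $(X,c'D)$ is K-semistable, then the pair is K-polystable for all coefficients strictly between $c$ and $c'$.
\item \textup{(\cite{BLX22,LWX21})} K-semistability is open in families. A K-semistable pair has a unique K-polystable special degeneration.
\item \textup{(\cite{Fuj19,Li17})} The Futaki invariant of a special test configuration of $(X,cD)$ depends only on the central fiber $(X_0,cD_0)$ and the cocharacter $\xi$ acting on it. Suitably normalized, it equals $\beta_c(\wt_\xi)$, computed on $X_0$. It is linear in $\xi$ and invariant under automorphisms of $(X_0,D_0)$.
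\item \textup{(\cite{BB13,Ber16})} A toric klt log Fano pair is K-polystable if its Futaki invariant vanishes on the torus.
\end{enumerate}
\end{theorem}

Let $\mc{DP}$ be the stack of $\mb Q$-Gorenstein families of $\mb Q$-Gorenstein smoothable klt del Pezzo surfaces of degree one. It is smooth by \cite[Proposition 3.1]{HP10}. By Kawamata--Viehweg vanishing, the spaces $H^0(X,-mK_X)$ with $m\geq 0$ form vector bundles on it. In the projective bundle with fibers $|-240K_X|$, let $\mc L$ be the reduced closure of the locus of smooth surfaces with the sum of their lines. It is irreducible. For $c>0$, the stack $\mc M^K_{1,c}$ is the open substack of $\mc L$ where $(X,cD)$ is K-semistable. The stack $\mc M^K_{1,0}$ is the K-semistable locus of $\mc{DP}$.

\begin{theorem}\label{wc} \textup{(cf. \cite[Theorem 1.2]{ADL24}, \cite[Section 2]{Zha23})}
Each $\mc M^K_{1,c}$ has a projective good moduli space $\ove M^K_{1,c}$, whose points are the K-polystable pairs. There are rational numbers $0=t_0<\dots<t_n=\frac1{240}$ such that $\mc M^K_{1,c}$ is constant on each interval $(t_j,t_{j+1})$, and $\mc M^K_{1,t_j\pm\varepsilon}$ is open in $\mc M^K_{1,t_j}$ for $0<j<n$.
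\end{theorem}

Letting $c\to0$ in $\beta_c$ shows that there is also a forgetful map $\mc M^K_{1,\varepsilon}\to\mc M^K_{1,0}$.

\begin{theorem}\label{OSS} \textup{(cf. \cite[Section 5]{OSS16}, together with \cite{LWX19})}
Smooth del Pezzo surfaces of degree one are K-stable. Every K-polystable surface in $\mc{DP}$ is either $T_9$ or a hypersurface $w^2=F(x,y,z)$ in $\mb P(1,1,2,3)$ whose singular points are of type $A_n$, $D_4$, $\frac14(1,1)$ or $\frac18(1,3)$.
\end{theorem}

We test log canonicity with the following well-known criterion.

\begin{lemma}\label{crit}
Let $\Theta=\sum d_i\dv(g_i)$ be an effective $\mb Q$-divisor on $(\mb C^2,0)$, and give the coordinates positive rational weights $w_1,w_2$. Suppose that $\wt\Theta:=\sum d_i\wt(g_i)\le w_1+w_2$ and that all coefficients of the initial divisor $\sum d_i\dv(\mathrm{in}\,g_i)$ are at most $1$. Then $(\mb C^2,\Theta)$ is log canonical at $0$.
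\end{lemma}

\begin{proof}
By semicontinuity of log canonical thresholds we may replace $\Theta$ by its initial divisor. On the weighted blow-up, the strict transform and the exceptional curve have normal crossings in the orbifold sense. The exceptional curve has nonnegative log discrepancy by the first hypothesis.
\end{proof}

\section{Admissible surfaces}\label{surfaces}

Put $G=xz-y^3$. By adjunction, an admissible surface has $-K_X=\mc O(1)$ and $K_X^2=1$, and \eqref{ci} is a presentation of its anticanonical ring.

\subsection{Sextics}

If $s_1s_2\ne0$, then $w=s_1p-s_2q$ identifies $X_{s,R}$ with
\[
X_F=\{w^2=F\}\subset\mb P(1,1,2,3),\qquad F=G^2-4s_1s_2R.
\]
Every $F$ of degree $6$ arises in this way, and we reserve the word \emph{sextic} for these surfaces. A sextic is a double cover of $Y=\mb P(1,1,2)$ with branch curve $C=\{F=0\}$. A linear form $\lambda\in V_1$ defines a \emph{ruling} of $Y$. Write
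\[
F=az^3+f_2z^2+f_4z+f_6,\qquad f_i\in V_i,
\]
and let $\delta\in V_{12}$ be the discriminant of this cubic in $z$. If $a=0$, then
\[
\delta=f_2^2\Delta,\qquad\Delta=f_4^2-4f_2f_6.
\]
If $a\ne0$, then $X_F$ is Gorenstein. If $a=0$, the point over the vertex of $Y$ has index two, with index one cover $w^2=f_2+f_4+f_6$. For an admissible surface this cover is of type $A_1$ or $A_3$. So, up to a change of coordinates, there are two cases with $a=0$:
\begin{itemize}
\item \emph{rank two}: $f_2=xy$, and the point is of type $\frac14(1,1)$;
\item \emph{rank one}: $f_2=x^2$ and $x\nmid f_4$, and the point is of type $\frac18(1,3)$.
\end{itemize}

\begin{lemma}\label{local}
Let $X_F$ be admissible, let $P$ be a singular point of $C$ other than the vertex, and let $\lambda$ be the ruling through $P$. Then one of the following holds.
\begin{enumerate}[(a)]
\item The ruling meets $C$ with multiplicity $2$ at $P$, and $P$ is of type $A_{N-1}$ with $N=\ord_\lambda\delta$.
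\item We have $a\ne0$, and the ruling meets $C$ with multiplicity $3$ at $P$. The point is a node, a cusp or an ordinary triple point, and $\ord_\lambda\delta=3,4,6$ respectively.
\item The rank is two, and $\lambda$ divides $f_2$ and $F$. The point is a node, a tacnode or an ordinary triple point, and $\ord_\lambda\Delta=2,3,4$ respectively.
\end{enumerate}
If a ruling $\lambda$ contains no such point, then $\ord_\lambda\delta\le4$.
\end{lemma}

\begin{proof}
Case (a) follows from Weierstrass preparation. Suppose $a\neq0$ and the multiplicity is $3$. We may take $F=z^3+f_4z+f_6$. Then either $\ord_\lambda f_4=1$, or $\ord_\lambda f_4\ge2=\ord_\lambda f_6$, or $P$ is a triple point, which is ordinary by admissibility. This is (b).

Suppose $a=0$ and the multiplicity is not $2$. Then $\lambda$ divides $f_2$ and $f_4$, so the rank is two. Taking $\lambda=x$ and $P=(0:1:0)$, we get $F(x,1,z)=x(z^2+bz+b'x+\cdots)$. The three cases of (c) are $b\ne0$; $b=0\ne b'$; and $b=b'=0$.

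On a ruling without singular points, $\ord_\lambda\delta\le2$ if $a\ne0$. If $a=0$, then $\ord_\lambda\Delta\le1$, and $x\nmid\Delta$ in rank one.
\end{proof}

\subsection{Surfaces with $\frac19(1,2)$-singularities}

Suppose $s_1s_2=0$, and put
\[
f=x^3R(x,y,y^3/x)\in V_9,\qquad m(f)=\ord_xf.
\]
The form $f$ records $R$ modulo $G$, and normality forces $f\neq0$. If $s=0$, the substitution $(x,y,z)=(u^3,uv,v^3)$ identifies $X_{s,R}$ with
\[
H_f=\{pq=f(u^2,v)\}\subset\mb P(1,2,9,9).
\]
This surface has two $\frac19(1,2)$-points at $u=v=0$, and an $A_{N-1}$-point for each linear factor of $f$ other than $x$ of multiplicity $N\geq 2$. If $m=m(f)>0$, it also has the point $\{pq=u^{2m}\}/\mu_2$, of type $\frac1{4m}(1,2m-1)$. There are no other singular points.

If exactly one $s_i$ is nonzero, we may assume $s=(1,0)$. A translation of $q$ changes $R$ by any multiple of $G$, so the surface depends only on $f$. We call it $H'_f$. In the charts $x=1$ and $z=1$, eliminate $z$, respectively $x$, by means of $p=G$, and absorb the terms of $R$ divisible by $p$ into $q$. This shows that $H'_f$ has the same singularities as $H_f$, except that it has only one $\frac19(1,2)$-point.

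Thus $H_f$ and $H'_f$ are admissible if and only if $m(f)\le2$, and then $c_-=c_{m(f)}$. Since $\deg\delta=12$ and $\deg f=9$, an admissible surface has at most one $A_n$-point with $n\ge6$, and if it has one, then it has no $D_4$-point.

\begin{lemma}\label{versal}
The admissible surfaces form an open substack $\mc A\subset\mc{DP}$. Let $U$ be the open set of those $(s,R)$ for which $X_{s,R}$ is admissible. Then every family in $\mc A$ is \'etale locally pulled back from the family over $U$.
\end{lemma}

\begin{proof}
In a $\mb Q$-Gorenstein deformation of an admissible surface the anticanonical ring deforms flatly. Hence its five generators and two relations lift. The part of the relation of degree $6$ that is quadratic in $p,q$ stays nondegenerate. After an \'etale base change we can complete the square and write this relation as $pq=R$. The relation of degree $3$ then reads $s_1p+s_2q=z\lambda+g$, with $\lambda\in V_1$, $g\in V_3$ and $\lambda\nmid g$. A change of $x,y,z$ turns the right side into $G$. Finally, our list of singularities is closed under $\mb Q$-Gorenstein deformation.
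\end{proof}

\subsection{Special degenerations}

We say that $X$ \emph{degenerates to $X_0$ along} a weight vector $\xi$ if, in suitable coordinates, the initial forms of the equations of $X$ are equations of $X_0$. Put
\[
\mathfrak m_7=y^4z,\qquad\mathfrak m_8=y^2z^2,\qquad\mathfrak m_9=z^3,
\]
so that $T_N=X_{0,\mathfrak m_N}$. This surface is toric, and its torus is generated by the weights
\[
\xi_N=(0,1,3,\tfrac N2,\tfrac N2),\qquad\eta=(0,0,0,1,-1)
\]
on $(x,y,z,p,q)$. The weights $\xi_W=(0,1,4,4)$ on $(x,y,z,w)$ preserve $W$. A \emph{surface of type $Z$} is a sextic $w^2=\psi(xy,z)$, where $\psi$ is a binary cubic with distinct roots. It is admissible and has two $D_4$-points.

\begin{lemma}\label{deg}
Let $X$ be admissible.
\begin{enumerate}[(1)]
\item If $X$ has a nonseparating $A_{N-1}$-point with $N\ge7$, then $N\le9$ and $X$ degenerates to $T_N$ along $\xi_N+k\eta$ for some $k$.
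\item The surfaces $H_f$ and $H'_f$ degenerate to $T_N$, where $N=9-m(f)$, along $-\xi_N+k\eta$ for some $k$. Also, $H'_f$ degenerates to $H_f$ along $\eta$.
\item A sextic with a separating $A_7$-point degenerates to $W$ along $\xi_W$. A sextic of rank one degenerates to $W$ along $-\xi_W$.
\item A sextic with a $D_4$-point degenerates to a surface of type $Z$ along $(-1,1,0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $X=H_f$ or $H'_f$. Choose $R$ by lifting each monomial $x^{9-j}y^j$ of $f$ to a monomial; the lift has $\xi_N$-weight $j$. For $k\gg0$ the initial form of the cubic equation is $G$. This gives (2). It also gives (1) for these surfaces, once the $N$-fold factor of $f$ is moved to $y$.

Now let $X_F$ have an $A_{N-1}$-point with $N\ge7$ over $(1:0:0)$. By Lemma \ref{local},
\[
F(1,y,z)=\text{unit}\cdot\big((z-\varphi(y))^2-y^N\cdot\text{unit}\big).
\]
After translating $z$ by a quadratic form, $\varphi=\kappa y^3+O(y^4)$. If the point is separating, then $\varphi$ agrees with a polynomial of degree at most $2$ modulo $y^4$, so $\kappa=0$.

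Conversely, suppose $\kappa=0$. Then $y^7\mid f_6$ and $y^4\mid f_4$, so $F=z(az^2+f_2z+by^4)$. Here $f_2(1,0)\ne0$, and $b\ne0$ because $F$ is reduced. Thus the point is a separating $A_7$-point, and $X$ degenerates to $W$ along $\xi_W$.

Suppose $\kappa\neq0$. After scaling, the initial form of $F$ for the weights $(0,1,3)$ is $G^2$. The monomials of larger weight are $xyz^2$, $\mathfrak m_7$, $\mathfrak m_8$ and $\mathfrak m_9$. A unique substitution $x\mapsto x+ty$ removes the first. Hence
\begin{equation}\label{nf}
F=G^2-4R,\qquad R=b_7\mathfrak m_7+b_8\mathfrak m_8+b_9\mathfrak m_9,
\end{equation}
in coordinates which are unique up to scaling. Substituting $x=1$ and $z=y^3+\zeta$ shows that $N$ is the least index with $b_N\ne0$. Since $N/2>3$, the surface $X=X_{(1,1),R}$ degenerates to $T_N$ along $\xi_N$.

In rank one, the terms of $F$ of highest $\xi_W$-weight are $x^2z^2$ and $y^4z$, which completes (3). For (4), put the triple point at $(1:0:0)$ and let $\psi(y,z)$ define its tangent cone.
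\end{proof}

\section{Degeneration of the 240 lines}\label{lines}

On a smooth sextic the lines come in 120 pairs
\[
\{z=Q,\ w=\pm h\},\qquad Q\in V_2,\quad h\in V_3,\quad F(x,y,Q)=h^2.
\]
Their classes are $-K\pm\alpha$, where $\alpha$ runs over the roots of $K^\perp\simeq E_8$. The forms $\ell_\alpha=z-Q$, taken up to scalar, are the \emph{tritangent forms}. They cut out on the genus four curve $C$ twice the effective divisors of its odd theta characteristics (cf. \cite[Section 8.8]{Dol12}). The sum of the lines is the divisor of
\[
\Phi=\prod_{\pm\alpha}\ell_\alpha\in\mb P\big(\mb C[x,y,z]_{240}\big).
\]
Limits of such hyperplanes for mildly singular canonical curves are studied in \cite{CS03}. We need them for all admissible surfaces, and we argue directly.

\subsection{Uniqueness of the limit}

\begin{lemma}\label{tangent}
Let $g_n,r_n^+,r_n^-$ be holomorphic functions on a disc around $y_0$ which converge uniformly to $g,r^+,r^-$. Assume that $g$ is a nonzero polynomial of degree at most $3$ and that $r^+(y_0)\ne r^-(y_0)$. Let $0\ne t_n\to0$. If all zeros of the functions $g_n+t_nr_n^\pm$ have even order, then $g(y_0)\ne0$.
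\end{lemma}

\begin{proof}
Suppose $g(y_0)=0$. By Hurwitz's theorem this zero has even order, hence order $2$, and $g_n+t_nr^\pm_n$ has a double zero $y_n^\pm\to y_0$. Then $g_n'(y^\pm_n)=O(t_n)$. As $g''(y_0)\ne0$, we get $y_n^+-y_n^-=O(t_n)$, and so $g_n(y_n^+)-g_n(y_n^-)=O(t_n^2)$. But this difference equals $t_n\big(r_n^-(y_n^-)-r_n^+(y_n^+)\big)$, a contradiction.
\end{proof}

\begin{prop}\label{regular}
The rational map $\Phi\colon U\dashrightarrow\mb P(\mb C[x,y,z]_{240})$ is a morphism. On an admissible sextic, a limit of tritangent forms is either $z-Q$ with $F(x,y,Q)$ a square, or a product $\lambda\lambda'$ of linear forms each of which divides $\delta$.
\end{prop}

\begin{proof}
As $U$ is smooth, by Zariski's main theorem it suffices to show that the closure of the graph has finite fibers over $U$. Let smooth surfaces $X_n$ converge in $U$ to $X$. Let $\ell_n=e_nz+Q_n$, with $e_n\ne0$, be tritangent forms of $X_n$ converging to $\ell\ne0$. We show that there are only finitely many possibilities for $\ell$ up to scalar. Note that all local intersection numbers of $\{\ell_n=0\}$ with the branch curve $C_n$ are even.

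Let $X=X_F$ be a sextic. If $\ell=z-Q$, then $F(x,y,Q)=h^2$ for some $h$. The curve $\{z=Q,\ w=h\}$ is smooth, rational, of degree one, and lies in the Gorenstein locus. So its strict transform on the minimal resolution is a $(-1)$-curve. The set of such $Q$ is therefore countable. It is also Zariski closed, hence finite.

Otherwise $e_n\to0$ and $\ell\in V_2$. Suppose that a linear factor of $\ell$, say $y$, does not divide $\delta$. Then $F(1,0,z)$ has at least two simple roots. So near $y=0$ the curves $C_n$ have two branches $z=r_n^\pm(y)$ with distinct limits at $0$. Lemma \ref{tangent}, applied to $Q_n(1,y)+e_nr_n^\pm(y)$, gives $y\nmid\ell$, a contradiction.

Let $X=H_f$ or $H'_f$. Then $C_n$ is given by $G^2=4\sigma_n^2R_n$ with $0\neq\sigma_n\to0$ and $R_n\to R$. Work in the chart $x=1$, and let $f(1,y_0)\neq0$. Solving $r^2=4R_n(1,y,y^3+\sigma_nr)$ near $y_0$ gives two branches
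\[
z=y^3+\sigma_nr_n^\pm(y),\qquad r_n^\pm\to\pm2\sqrt{f(1,y)},
\]
of $C_n$. On them $\ell_n$ restricts to $\ell_n(1,y,y^3)+e_n\sigma_nr_n^\pm(y)$. By Lemma \ref{tangent}, every root of the nonzero polynomial $\ell(1,y,y^3)$ is a root of $f(1,y)$. This polynomial determines $\ell$, so we are done.
\end{proof}

\begin{corollary}\label{section}
The projection $\mc L\to\mc{DP}$ is an isomorphism over $\mc A$. Its inverse is $X\mapsto(X,D_X)$, where $D_X=\dv\Phi$.
\end{corollary}

\begin{proof}
A nonzero form of degree $2$ does not vanish identically on $X$, so neither does $\Phi$. By Lemma \ref{versal} and Proposition \ref{regular}, the section given by the lines extends over all of $\mc A$. Its image is closed and reduced, so it is the restriction of $\mc L$.
\end{proof}

In particular, $D_X$ is invariant under all automorphisms of $X$, and every degeneration of $X$ to $X_0$ in Lemma \ref{deg} carries $D_X$ to $D_{X_0}$.

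\subsection{Lines on non-Gorenstein surfaces}

\begin{prop}\label{hyp}
On an admissible $H_f$ we have $D_{H_f}=36\dv\big(u^2f(u^2,v)\big)$.
\end{prop}

\begin{proof}
By continuity we may assume that $xf$ has ten distinct roots. The curves
\[
C_\sigma=\{\sigma r=G,\ r^2=4R\}\subset\mb P(1,1,2,3)
\]
form a smooth family for small $\sigma$. For $\sigma\ne0$, $C_\sigma$ is the branch curve of $X_{(\sigma,\sigma),R}$. The curve $C_0$ is hyperelliptic of genus four, branched over the ten roots of $xf$. The forms $x^2,xy,y^2,z$ are a basis of the canonical system on every fiber, and on $C_0$ they become the cubic monomials in $(u^2,v)$. Odd theta characteristics form an \'etale cover of the base. On $C_0$ they are the sums of three distinct Weierstrass points, and each has $h^0=1$ (cf. \cite[Section 5.2]{Dol12}). So the tritangent forms converge to the $\binom{10}3$ cubic factors of $xf$. Each root occurs in $\binom92=36$ of them.
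\end{proof}

Now let $a=0$. The equation $F(x,y,Q)=h^2$ is equivalent to
\begin{equation}\label{factor}
h_+h_-=\Delta,\qquad h_\pm=2f_2Q+f_4\pm2\sqrt{f_2}\,h.
\end{equation}
We count its solutions $(Q,h)$ for a general $F$ of each rank.

In rank one, $h_\pm$ are quartics with the same coefficient of $y^4$ as $f_4$. Conversely, since $\Delta\equiv f_4^2\bmod x^2$, every factorization of $\Delta$ into two such quartics gives a solution. There are $\binom84=70$ solutions.

In rank two, put $x=\mathsf x^2$ and $y=\mathsf y^2$. As $(Q,h)$ varies, $h_+$ runs bijectively over the octics in $\mathsf x,\mathsf y$ which have the same coefficients of $\mathsf x^8$ and $\mathsf y^8$ as $f_4$, and $h_-(\mathsf x,\mathsf y)=h_+(\mathsf x,-\mathsf y)$. The roots of $\Delta(\mathsf x^2,\mathsf y^2)$ form eight pairs $\pm\rho_i$, and $h_+$ takes one root from each pair. The coefficient of $\mathsf x^8$ fixes the scale, and that of $\mathsf y^8$ fixes the product of the eight signs. There are $128$ solutions.

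\begin{prop}\label{index2}
On an admissible sextic with $a=0$,
\[
\Phi=\Delta^{14}\prod_{j=1}^{64}(z-Q_j)\quad\text{in rank two},\qquad
\Phi=x^2\Delta^{21}\prod_{j=1}^{35}(z-Q_j)\quad\text{in rank one}.
\]
Here $(Q_j,\pm h_j)$ are the solutions just described if $F$ is general, and their limits otherwise.
\end{prop}

\begin{proof}
The factors $h_\pm$ stay bounded when $F$ specializes within its rank. Indeed, in rank one their leading coefficient is that of $f_4$, and in rank two $h_+$ and $h_-$ have the same coefficients up to sign. So by continuity we may assume that $F$ is general. Then $X_F$ has only one singular point.

Each solution $(Q,h)$ gives a $(-1)$-curve in the smooth locus. Such a curve deforms uniquely, so it is the limit of exactly one line. This accounts for the factors $z-Q_j$. By Proposition \ref{regular}, the other factors of $\Phi$ are linear factors of $f_2\Delta$.

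Let $\lambda\mid f_2$, and suppose that $\lambda$ divides the limit $\ell$ of $\ell_\alpha$ in a one-parameter smoothing $X_t$. The limits of the two corresponding lines add up to $\dv\ell$ and are exchanged by $w\mapsto-w$. The curve $\dv\lambda$ is integral and invariant. Hence $\ell=\lambda^2$, and both limits equal $\dv\lambda$. So $\alpha$ lies in the kernel of the specialization map $H_2(X_t,\mb Q)\to H_2(X_F,\mb Q)$. This kernel comes from the Milnor fiber, whose second Betti number is $0$ for $\frac14(1,1)$ and $1$ for $\frac18(1,3)$ (cf. \cite[Section 2]{HP10}). Thus the number $n$ of such tritangent forms is $0$ in rank two and at most $1$ in rank one.

The variety of pairs $(F,\lambda)$ with $\lambda\mid\Delta$ and $\lambda\nmid f_2$ is irreducible, since $\Delta$ is linear in $f_6$. So the eight factors of $\Delta$ have a common multiplicity $k$ in $\Phi$. Comparing degrees gives $128+8k=240$ in rank two and $70+2n+8k=240$ in rank one. Hence $k=14$, respectively $(n,k)=(1,21)$.
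\end{proof}

\subsection{Lines on Gorenstein surfaces}

Let $X$ be a Gorenstein admissible sextic. Choose a one-parameter smoothing with a simultaneous resolution, and let $\pi\colon\widetilde X\to X$ be the minimal resolution. The line of class $-K+\alpha$ specializes to an effective divisor $\widetilde L_\alpha$ of that class on $\widetilde X$. Put $L_\alpha=\pi_*\widetilde L_\alpha$, and write $\ell_\alpha$ also for the limit of the tritangent form. The exceptional curves over a singular point $P$ span a root lattice $\Lambda_P\subset E_8$. The analytic local class group at $P$ is $\Lambda_P^*/\Lambda_P$, and the class of $L_\alpha$ is the image $\bar\alpha$ of $\alpha$.

\begin{lemma}\label{gor}
Let $\lambda$ be the ruling through $P$, and suppose $\ell_\alpha(P)=0$. Then either $\ell_\alpha=\lambda^2$ and $\alpha\in\Lambda_P$, or $\ell_\alpha=z-Q$ and $\bar\alpha\ne0$. A ruling that contains no singular point of $C$ does not divide $\Phi$.
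\end{lemma}

\begin{proof}
If $\ell_\alpha=z-Q$ vanishes at $P$, then $L_\alpha$ is a smooth curve through a singular point, so it is not Cartier there.

Suppose $\ell_\alpha\in V_2$. All members of $|-K_X|$ are integral and invariant under $w\mapsto-w$. As above, $\ell_\alpha=\lambda'^2$ and $L_{\pm\alpha}=\dv\lambda'$ for some $\lambda'$. Then $\widetilde L_{\pm\alpha}=\pi^*\dv\lambda'\pm E$, where $E$ is an exceptional divisor of class $\alpha$. Since $E^2=-2$, it lies over a single singular point $P'$. Since both $\widetilde L_{\pm\alpha}$ are effective, $\lambda'(P')=0$. The lemma follows, because a ruling contains at most one singular point of $C$.
\end{proof}

\subsection{Singularities of the pairs}

\begin{prop}\label{lc}
If $X$ is admissible and has no $A_n$-point with $n\ge6$, then $(X,\frac1{240}D_X)$ is log canonical.
\end{prop}

\begin{proof}
Let $X=H_f$ with $f=x^m\prod(y-a_ix)^{N_i}$, so that $m\le2$ and $N_i\le6$. By Proposition \ref{hyp} the boundary is
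\[
\tfrac{3(m+1)}{10}\dv(u)+\sum\tfrac{3N_i}{20}\dv(v-a_iu^2),
\]
and these coefficients are at most $\frac9{10}$. At a $\frac19(1,2)$-point, pass to the cover $\mb C^2_{u,v}$ and use the weights $(1,2)$. The boundary has weight $3$, so Lemma \ref{crit} applies. At the other points of the boundary, an orbifold chart of the pair has the form $(\{pq=t^n\},b\dv t)$ with $b\le1$, which is toric and log canonical. The case of $H'_f$ follows by degenerating to $H_f$.

Let $X$ be a sextic. By \cite[Proposition 5.20]{KM98} we must show that
\[
\Theta=\tfrac12C+\tfrac1{240}\dv\Phi
\]
is a log canonical boundary on $Y$. We apply Lemma \ref{crit} at each point $P$. If $P$ is not the vertex, let $\lambda$ be its ruling and put $\nu=\ord_\lambda\Phi$. The factors $z-Q$ of $\Phi$ will be called \emph{conics}. There are at most 120 of them, and they are smooth and transverse to the rulings.

\smallskip
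(i) \emph{$P$ is the vertex.} We work on the cover $\mb C^2_{x,y}$. If $a\ne0$, then $\Theta$ is a sum of lines of total multiplicity at most $1$. In rank two, use the weights $(1,1)$. Then $\wt\Theta=1+\frac{112}{240}$, and the initial coefficients are at most $\frac12+\frac{112}{240}$. In rank one, give $(x,y)$ the weights $(2,1)$. Then $\wt\Theta=2+\frac{172}{240}<3$, and the initial coefficients are $\frac12$, $\frac2{240}$ and $\frac{168}{240}$.

\smallskip
(ii) \emph{$P\notin C$, or $C$ is smooth at $P$, or $P$ is a node as in Lemma \ref{local}(b) or (c).} Use the weights $(1,1)$. Then $\wt\Theta\le2$, and each tangent direction other than the ruling has coefficient at most $\frac12+\frac{120}{240}$. The ruling has coefficient $\frac\nu{240}$, plus $\frac12$ if it belongs to the tangent cone of $C$. In that event we need $\nu\le120$. Now $\nu\le30$ if $a\neq0$, by Lemma \ref{gor}, and $\nu\le112$ in rank two. In rank one a tangent ruling is a simple factor of $\Delta$, so $\nu=21$.

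\smallskip
(iii) \emph{$P$ is an $A_{N-1}$-point as in Lemma \ref{local}(a), with $N\le6$.} Take $\lambda=y$ and a coordinate $\zeta=z-\varphi(y)$ in which, after multiplying $w$ by a unit, $X$ is given by
\[
(\zeta+w)(\zeta-w)=y^N\cdot\text{unit}.
\]
Give $(y,\zeta)$ the weights $(1,\frac N2)$. Then $\wt\Theta=\frac N2+\frac1{240}\wt\Phi$. In the initial divisor, $\{y=0\}$ has coefficient at most $\frac1{240}\wt\Phi$, and any other component has coefficient at most $\frac12+\frac{120}{240}$. So it suffices to prove $\wt\Phi\le240$.

Let $L=\{z=Q,\ w=h\}$ lie over a conic. On $L$ the functions $\zeta\pm w$ have orders $k$ and $N-k$ in $y$, for some $0\le k\le N$. It follows that
\begin{equation}\label{conic}
\wt(z-Q)=\min(k,N-k).
\end{equation}
If $L$ passes through $P$, its class in the local class group $\mb Z/N$ is $-k$ times that of the curve $\{y=\zeta+w=0\}$.

In rank one, Proposition \ref{index2} and \eqref{conic} give $\wt\Phi\le21N+35\cdot\frac N2\le231$. In rank two they give $\wt\Phi\le14N+64\cdot\frac N2\le230$ if $N\le5$. Let $N=6$ in rank two. Then $k$ is the order of $h_+$, for a fixed local branch of $\sqrt{f_2}$. A general nearby $\Delta$ has six roots close to $\lambda$, and each choice of signs for these six extends to exactly two of the 128 solutions of \eqref{factor}. Each conic comes from two solutions. Therefore
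\[
\wt\Phi=14\cdot6+\sum_{k=0}^6\binom6k\min(k,6-k)=216.
\]

Let $a\ne0$. Write the roots of $E_8$ as $\mathbf e_i-\mathbf e_j$ and $\pm(\mathbf e_i+\mathbf e_j+\mathbf e_l)$ in $\mb Z^9/\mb Z(1,\dots,1)$. The pairs $\pm\alpha$ then correspond to the subsets $J\subset\{1,\dots,9\}$ with two or three elements. A subsystem of type $A_{N-1}$ with $N\le6$ is unique up to the Weyl group. So we may assume that $\Lambda_P$ is spanned by the $\mathbf e_i-\mathbf e_j$ with $i,j\in I$, where $|I|=N$. Then $\bar\alpha=\pm\sum_{i\in I}\alpha_i$ in $\mb Z/N$. Lemma \ref{gor} and \eqref{conic} give $\wt\ell_\alpha\le|I\cap J|$. Summing over $J$, we get
\[
\wt\Phi\le N\left(8+\tbinom82\right)=36N\le216.
\]

\smallskip
(iv) \emph{$P$ is a cusp as in Lemma \ref{local}(b).} Give $(y,z)$ the weights $(3,2)$, so that the initial form of $F$ is $z^3+y^2$ after scaling. The conics through $P$ have initial form $z$, and $\nu\le6$ by Lemma \ref{gor}. Thus $\wt\Theta\le3+\frac{18+240}{240}<5$, and the initial coefficients are at most $\frac12$.

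\smallskip
(v) \emph{$P$ is a tacnode as in Lemma \ref{local}(c).} Give $(x,z)$ the weights $(2,1)$, so that the initial form of $F$ is $x(z^2+b'x)$. Here $\nu=42$, and the conics through $P$ have initial form $z$. Thus $\wt\Theta\le2+\frac{84+64}{240}<3$, and the initial coefficients are at most $\frac12+\frac{42}{240}$.

\smallskip
(vi) \emph{$P$ is an ordinary triple point.} With the weights $(1,1)$, both hypotheses of Lemma \ref{crit} follow from $\mult_P\Phi\le120$. In rank two, $\mult_P\Phi\le14\cdot4+64=120$. If $a\ne0$, then $\Lambda_P$ and its orthogonal complement are both of type $D_4$. By Lemma \ref{gor}, the 12 pairs of roots in $\Lambda_P$ contribute at most $2$ each, the 12 orthogonal pairs contribute nothing, and the other 96 contribute at most $1$ each. The total is again at most 120.
\end{proof}

\subsection{Futaki invariants}

Write $\Fut_c(X_0,\xi)$ for the Futaki invariant of $(X_0,cD_{X_0})$, normalized as in Theorem \ref{facts}(4).

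\begin{prop}\label{fut}
We have
\[
\Fut_c(T_N,\xi_N)=1-36Nc-(1-240c)\frac{N+9}{18},\qquad\Fut_c(W,\xi_W)=-68c.
\]
For $N=9,8,7$ the first expression equals $-84c$, $\frac1{18}(1-1104c)$ and $\frac19(1-348c)$ respectively. The Futaki invariants of $H_f$ along $\eta$, and of a surface of type $Z$ along $(-1,1,0,0)$, vanish. The pair $(T_{9-i},c_iD_{T_{9-i}})$ is K-polystable for $i=0,1,2$.
\end{prop}

\begin{proof}
The two vanishing statements hold because the involutions $p\leftrightarrow q$ and $x\leftrightarrow y$ reverse the respective cocharacters.

Suppose the anticanonical ring is a complete intersection with generators of degrees $d_i$ and weights $w_i$, and with relations of degrees $d'_j$ which are homogeneous of weights $w'_j$. Its weighted Hilbert series is $\prod(1-t^{d'_j}\chi^{w'_j})/\prod(1-t^{d_i}\chi^{w_i})$. Differentiating at $\chi=1$ shows that the average weight in degree $m$, divided by $m$, tends to
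\[
\frac13\Big(\sum\frac{w_i}{d_i}-\sum\frac{w'_j}{d'_j}\Big).
\]
For $\xi_N$ and $\xi_W$, the valuation $v=\wt_\xi$ is centered at the origin of the chart $x=1$, and $x$ has weight $0$. So this limit is $S(v)$. It equals $\frac{N+9}{18}$ for $T_N$ and $1$ for $W$.

In this chart the surfaces are $pq=y^N$ and $w^2=z^2+y^4z$, and in both cases $A(v)=1$. By Proposition \ref{hyp}, $v(D_{T_N})=36N$. On $W$, Proposition \ref{index2} gives $\Phi=x^2y^{168}z^{35}$, so $v(D_W)=308$. The formulas follow.

Finally, $D_{T_N}=72(10-N)\dv(u)+36N\dv(v)$. So the toric pair $(T_{9-i},c_iD_{T_{9-i}})$ is klt. Its Futaki invariant vanishes on $\xi_{9-i}$ and $\eta$, and Theorem \ref{facts}(5) applies.
\end{proof}

\begin{remark}
The surface $T_9$ is called $X_\infty$ in \cite[Section 5.3]{Zha23}. It is shown there that the pair is either K-polystable for all $c>0$ or K-unstable for all $c>0$, according to two undetermined multiplicities. These are $72$ and $324$, and the pair is K-unstable. The value $36N=288$ for $N=8$ agrees with the computation in \cite[Section 5.1]{Zha23}.
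\end{remark}

\section{Covariants and GIT stability}\label{covariants}

For $F=az^3+f_2z^2+f_4z+f_6$ put
\[
g_4=f_2^2-3af_4,\qquad g_6=2f_2^3-9af_2f_4+27a^2f_6,
\]
so that $4g_4^3-g_6^2=27a^2\delta$. If $a\ne0$, these are the Weierstrass coefficients of $X_F$ up to constants. The Jacobian determinant of $g_4$ and its Hessian determinant vanishes when $g_4$ is a square. So it equals $a\tau$, where $\tau\in V_6$ depends polynomially on $F$. Expanding to first order in $a$, we find that at $a=0$
\begin{equation}\label{tau}
\tau=\begin{cases}
-144\,x^5\,\partial_y^3f_4&\text{if }f_2=x^2,\\
864\,xy\,(bx^4-b'y^4)&\text{if }f_2=xy\text{ and }f_4=bx^4+b'y^4.
\end{cases}
\end{equation}
For an admissible sextic define
\[
\theta(X_F)=\big([\delta],\ [\tau^2:\delta\otimes g_4^3:\delta\otimes g_6^2]\big)\ \in\ \mathbf P:=\mb P(V_{12})\times\mb P\big(V_{12}\oplus V_{12}^{\otimes2}\oplus V_{12}^{\otimes2}\big).
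\]
Replacing $F$ by $t_1F(x,y,t_2z+Q)$ multiplies $\delta$ by $t_1^4t_2^6$ and each of the other three entries by $t_1^{10}t_2^{18}$. So $\theta$ depends only on the surface and on the basis $x,y$ of $H^0(-K_X)$ up to scalar.

\begin{defn}
Let $\Gamma$ be the normalization of the closure in $\mathbf P$ of the set of points $\theta(X_F)$ with $X_F$ smooth. For a rational number $\gamma>0$, we write $\git_\gamma$ for the GIT quotient with respect to $\mc O(1,\gamma)$.
\end{defn}

\begin{lemma}\label{theta}
The map $\theta$ extends to a morphism $\mc A\to[\mathbf P/\PGL(2)]$, with
\[
\theta(H_f)=\theta(H'_f)=\big([x^3f],[x^{12}:0:0]\big).
\]
If $\theta(X)$ and $\theta(X')$ lie in the same orbit, then $X\simeq X'$ or $\{X,X'\}=\{H_f,H'_f\}$ for some $f$.
\end{lemma}

\begin{proof}
At $F=G^2$ we have $\delta=0$, and $\tau=1728x^6$ by \eqref{tau}. The derivative of $\delta$ at $G^2$ in the direction $R$ is $-4x^6R(x,y,y^3/x)=-4x^3f$. Hence $\delta(G^2-4s_1s_2R)/s_1s_2$ is regular on $U$, with value $16x^3f$ where $s_1s_2=0$. So $\theta$ extends over $U$ with the stated values, and Lemma \ref{versal} gives the morphism on $\mc A$.

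The last two entries vanish exactly for $H_f$ and $H'_f$, and then $\theta$ determines $x$ and $f$ up to scalars. For a sextic, $\theta$ determines $[g_4^3:g_6^2]$. We have $a\ne0$ if and only if $4g_4^3\ne g_6^2$, and then this point determines the Weierstrass equation up to scaling. If $a=0$, it determines $f_2$ up to scalar, so we may assume $f_2=x^2$ or $f_2=xy$. The substitution $F\mapsto t^2F(x,y,z/t)$ multiplies $(f_4,\Delta)$ by $(t,t^2)$.

In rank one, $\Delta$ determines $f_4$ modulo $x^2$ up to sign. In rank two, we translate $z$ so that $f_4=bx^4+b'y^4$. Then $\theta$ determines $(\tau^2,\Delta)$ up to a common scalar, and $\tau^2$ determines $f_4$ up to sign by \eqref{tau}. In both cases $f_6=(f_4^2-\Delta)/4f_2$, so $F$ is determined up to translating and scaling $z$.
\end{proof}

\begin{defn}\label{core}
Let $X$ be admissible with $c_-(X)\le c\le c_+(X)$. The \emph{$c$-core} of $X$ is the following degeneration from Lemma \ref{deg}:
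\begin{enumerate}[(1)]
\item the surface of type $Z$, if $X$ has a $D_4$-point;
\item $W$, if $c=0$ and $X$ is a sextic which has rank one or a separating $A_7$-point;
\item $T_{9-i}$, if $c=c_i$ and either $X$ has a nonseparating $A_{8-i}$-point, or $X$ is $H_f$ or $H'_f$ with $m(f)=i$;
\item $H_f$, if $X=H'_f$ and (3) does not apply;
\item $X$ itself, in all other cases.
\end{enumerate}
\end{defn}

A $c$-core again satisfies $c_-\le c\le c_+$, and it is its own $c$-core. By Proposition \ref{fut}, the degeneration of $X$ to its $c$-core has Futaki invariant zero at $c$. Consequently,
\begin{equation}\label{poly}
\text{if $(X,cD_X)$ is K-polystable, then $X$ is isomorphic to its $c$-core.}
\end{equation}

The function $\gamma(c)$ of Theorem \ref{C} is positive and strictly decreasing on $[0,\frac1{240}]$, and
\[
\gamma(c_i)=\frac{3-i}6\qquad(i=0,1,2).
\]

\begin{prop}\label{HM}
Let $X$ be admissible with $c_-(X)\le c\le c_+(X)$. Then $\theta(X)$ is semistable for $\gamma=\gamma(c)$. Nonisomorphic $c$-cores have distinct images in $\mathbf P\git_\gamma\SL(2)$.
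\end{prop}

\begin{proof}
For $\lambda\in V_1$ and $g\in V_d$ put $\mu_\lambda(g)=\ord_\lambda g-\frac d2$. Extend this additively to tensor products, and by the minimum to direct sums. Let $\mu_\lambda$ be its value on the first component of $\theta(X)$ plus $\gamma$ times its value on the second. By the Hilbert--Mumford criterion, $\theta(X)$ is semistable if $\mu_\lambda\le0$ for all $\lambda$, and stable if all these inequalities are strict.

For $H_f$ and $H'_f$ we have
\[
\mu_x=m(f)-3+6\gamma,\qquad\mu_\lambda=\ord_\lambda f-6-6\gamma\quad\text{for all other }\lambda.
\]
The first is nonpositive because $c\ge c_-$, and the second because $c\le c_+$. Equality occurs only in case (3) of Definition \ref{core}.

For a sextic put $n=\ord_\lambda\delta$ and $e=\min(\ord_\lambda g_4^3,\ord_\lambda g_6^2)$. Then
\[
\mu_\lambda=n-6+\gamma\min(2\ord_\lambda\tau-6,\ n+e-12).
\]
We have $e\le n$ if $a\ne0$, and $e=6\ord_\lambda f_2$ if $a=0$. By Lemma \ref{local} there are four cases.
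\begin{itemize}
\item If $n\le6$ and $e\le6$, then $\mu_\lambda\le0$. Equality requires $n=e=6$, and then $X$ has a $D_4$-point.
\item If the rank is one and $\lambda=x$, then $(n,e)=(4,12)$. So $\mu_\lambda\le4\gamma-2\le0$, and equality requires $c=0$.
\item If the ruling contains a separating $A_7$-point, then $c=0$ and $(n,e)=(8,0)$. So $\mu_\lambda\le2-4\gamma=0$.
\item If the ruling contains a nonseparating $A_{N-1}$-point with $N\ge7$, take the coordinates \eqref{nf}, so that $\lambda=y$. The degeneration to $T_N$ is diagonal in $x,y$ and takes the second component of $\theta$ to $[x^{12}:0:0]$. Hence $y\nmid\tau$, and $\mu_\lambda=N-6-6\gamma\le0$, with equality only for $c=c_{9-N}$.
\end{itemize}

So $\theta(X)$ is semistable, and it is stable in cases (4) and (5) of Definition \ref{core}. For the cores in cases (1)--(3), the point $\theta$ is semistable and fixed by a torus. Its orbit is then closed in the semistable locus. Otherwise the closed orbit in its closure would have a reductive stabilizer of dimension at least $2$, and so would be a fixed point of $\SL(2)$, and $\mathbf P$ has none. Thus all $c$-cores give polystable points. No core is of the form $H'_f$, so Lemma \ref{theta} completes the proof.
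\end{proof}

\section{Wall crossing in degree one}\label{walls}

\subsection{K-semistability of admissible pairs}

\begin{prop}\label{interval}
Let $X$ be admissible. Then $(X,cD_X)$ is K-semistable if and only if $c_-(X)\le c\le c_+(X)$.
\end{prop}

\begin{proof}
We first show that $X$ is K-semistable if $c_-(X)=0$. By openness we may assume that $X$ is a $0$-core. Take a smoothing of $X$ over a pointed curve. After a finite base change, the family over the punctured curve also has a K-polystable filling $X'$. By Theorem \ref{OSS}, $X'$ is admissible with $c_-(X')=0$, and by \eqref{poly} it is a $0$-core. The two families give maps from the curve to $\mathbf P\git_{1/2}\SL(2)$ which agree on the punctured curve, hence everywhere. By Proposition \ref{HM}, $X\simeq X'$.

Now let $I$ be the interval of those $c$ for which $(X,cD_X)$ is K-semistable. We determine its two ends.

If $c_-=0$, we have just seen that $0\in I$. If $c_-=c_i>0$, then $X$ degenerates to $T_{9-i}$ along $-\xi_{9-i}+k\eta$. By Proposition \ref{fut} and openness, $c_i\in I$. The Futaki invariant of this degeneration is negative at $c_i-\varepsilon$. So in both cases $\min I=c_-$.

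If $c_+<\frac1{240}$, then $c_+=c_i$ for some $i$, and $X$ degenerates either to $T_{9-i}$ along $\xi_{9-i}+k\eta$, or to $W$ along $\xi_W$ with $i=0$. The limit is K-semistable at $c_+$, and the Futaki invariant is negative at $c_++\varepsilon$. So $\max I=c_+$. If $c_+=\frac1{240}$, then $I$ extends up to $\frac1{240}$ by Proposition \ref{lc} and Theorem \ref{facts}(1).
\end{proof}

\subsection{The K-moduli stacks}

\begin{theorem}\label{stack}
For $0\le c<\frac1{240}$, the forgetful map identifies $\mc M^K_{1,c}$ with the open substack of $\mc A$ on which $c_-\le c\le c_+$. This stack is smooth, $\ove M^K_{1,c}$ is normal, and the walls in $(0,\frac1{240})$ are exactly $c_1$ and $c_2$.
\end{theorem}

\begin{proof}
By Corollary \ref{section} and Proposition \ref{interval}, the first assertion amounts to saying that every surface occurring in $\mc M^K_{1,c}$ is admissible. Since $\mc A$ is open, it suffices to check this for K-polystable pairs. For $c=0$ it is Theorem \ref{OSS}.

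Let $t_j$ be as in Theorem \ref{wc}, and assume the assertion for $c=t_j$. It then holds on $(t_j,t_{j+1})$. Suppose $t=t_{j+1}<\frac1{240}$. The morphism $\ove M^K_{1,t-\varepsilon}\to\ove M^K_{1,t}$ is proper and dominant, hence surjective. So every K-polystable pair at $t$ is the K-polystable degeneration of some $(X,tD_X)$, where $X$ is admissible and $(X,(t-\varepsilon)D_X)$ is K-polystable. By Proposition \ref{interval}, $t\le c_+(X)$.

If $t<c_+(X)$, then $(X,tD_X)$ is itself K-polystable by Theorem \ref{facts}(2). If $t=c_+(X)$, then $t=c_i$ with $i\in\{1,2\}$, and the K-polystable degeneration is $T_{9-i}$, by Lemma \ref{deg}(1) and Proposition \ref{fut}. In both cases the surface is admissible, which completes the induction.

The stack is smooth because $\mc{DP}$ is, so its good moduli space is normal. The condition $c_-\le c\le c_+$ can change in $(0,\frac1{240})$ only at $c_1$ and $c_2$. It does change there, since $T_{9-i}$ occurs only for $c=c_i$.
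\end{proof}

\subsection{The K-moduli spaces}

\begin{theorem}\label{GIT}
For $0\le c<\frac1{240}$, the K-polystable pairs in $\mc M^K_{1,c}$ are the pairs $(X,cD_X)$ with $X$ a $c$-core, and $\theta$ induces an isomorphism
\[
\ove M^K_{1,c}\simeq\Gamma\git_{\gamma(c)}\SL(2).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{stack} and Proposition \ref{HM}, $\theta$ maps $\mc M^K_{1,c}$ to the semistable locus. So it descends to a morphism $\bar\theta\colon\ove M^K_{1,c}\to\mathbf P\git_{\gamma(c)}\SL(2)$. By \eqref{poly}, the surface of every K-polystable pair is a $c$-core. Hence $\bar\theta$ is injective, by Proposition \ref{HM}. Conversely, a $c$-core has the same image as its K-polystable degeneration, so the two are isomorphic.

Since $\ove M^K_{1,c}$ is normal and projective, the injective morphism $\bar\theta$ is the normalization of its image. Smooth surfaces are dense in $\mc M^K_{1,c}$, so this image is the GIT quotient of the image of $\Gamma$ in $\mathbf P$. The variety $\Gamma\git_{\gamma(c)}\SL(2)$ is normal and finite over that quotient. It is also birational to it, because smooth surfaces give stable points. So it is the normalization as well.
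\end{proof}

\begin{prop}\label{fibers}
The morphism $\phi_0^+$ is an isomorphism away from the points $T_9$ and $W$. For $i=1,2$, the morphisms $\phi_i^\pm$ are isomorphisms away from $T_{9-i}$. With $N=9-i$, the remaining fibers are as follows, each being the image of a bijective morphism from the weighted projective space indicated.
\begin{enumerate}[(1)]
\item The fiber of $\phi_i^+$ over $T_N$ consists of the surfaces $H_f\not\simeq T_N$ with $m(f)=i$. It is parameterized by $\mb P(2,3,\dots,N)$.
\item The fiber of $\phi_0^+$ over $W$ consists of the sextics of rank one other than $W$. It is parameterized by $\mb P(2,3,\dots,8)$.
\item The fiber of $\phi_i^-$ over $T_N$ consists of the surfaces in $\ove M^K_{1,c_i-\varepsilon}$ with an $A_{N-1}$-point. It is parameterized by $\mb P(2,1)$ for $i=1$ and by $\mb P(1,1,2)$ for $i=2$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{GIT}, $\phi_i^\pm$ sends a $(c_i\pm\varepsilon)$-core to its $c_i$-core. The description of the fibers as sets can thus be read off from Definition \ref{core}. Over the complement of the listed points the morphisms are bijective, hence isomorphisms by normality.

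By Lemma \ref{theta} and its proof, a surface in (1) is classified by the $N$ roots of $f/x^i$, and a surface in (2) by the eight roots of $\Delta$. In both cases these are arbitrary points of the affine line $x\neq0$, not all equal, up to affine transformations. This gives the first two weighted projective spaces.

By \eqref{nf} and the description of $H_f$, the surfaces in (3) are the $X_{s,R}$ with
\[
s_1=s_2,\qquad R=\mathfrak m_N+\sum_{j>N}b_j\mathfrak m_j,\qquad(s_1s_2,b_{N+1},\dots,b_9)\ne0.
\]
These parameters are unique up to the scaling given by $\xi_N$. It acts on $s_1s_2$ with weight $N-6$ and on $b_j$ with weight $j-N$.
\end{proof}

This completes the proofs of Theorems \ref{A}, \ref{B} and \ref{C}.

\begin{remark}
For $c>\frac1{348}$, the first component of $\theta(X)$ has no root of multiplicity greater than $6$ for any $X$ in $\mc M^K_{1,c}$. So the discriminant defines a morphism $\ove M^K_{1,c}\to\mb P(V_{12})\git\SL(2)$. By \cite{HL02}, the normalization of its image is the Baily--Borel compactification of an eight-dimensional ball quotient. Thus the spaces $\ove M^K_{1,c}$ connect the K-moduli space of degree one del Pezzo surfaces with this ball quotient.
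\end{remark}

\begin{thebibliography}{ADLLZ26}

\bibitem[ADL24]{ADL24} K. Ascher, K. DeVleming and Y. Liu, \emph{Wall crossing for K-moduli spaces of plane curves}, Proc. Lond. Math. Soc. 128 (2024); arXiv:1909.04576.

\bibitem[ADLLZ26]{ADLLZ26} K. Ascher, K. DeVleming, H. Luo, Y. Liu and J. Zhao, \emph{Birational geometry of K-moduli spaces of genus four curves}, arXiv:2611.10415.

\bibitem[BB13]{BB13} R. Berman and B. Berndtsson, \emph{Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. 22 (2013).

\bibitem[Ber16]{Ber16} R. Berman, \emph{K-polystability of $\mb Q$-Fano varieties admitting K\"ahler--Einstein metrics}, Invent. Math. 203 (2016).

\bibitem[BLX22]{BLX22} H. Blum, Y. Liu and C. Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. 171 (2022).

\bibitem[CS03]{CS03} L. Caporaso and E. Sernesi, \emph{Characterizing curves by their odd theta-characteristics}, J. Reine Angew. Math. 562 (2003).

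\bibitem[Den24]{Den24} E. Denisova, \emph{$\delta$-invariants of Du Val del Pezzo surfaces of degree 1}, arXiv:2410.19853.

\bibitem[Dol12]{Dol12} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[Fuj19]{Fuj19} K. Fujita, \emph{A valuative criterion for uniform K-stability of $\mb Q$-Fano varieties}, J. Reine Angew. Math. 751 (2019).

\bibitem[GKS21]{GKS21} P. Gallardo, M. Kerr and L. Schaffler, \emph{Geometric interpretation of toroidal compactifications of moduli of points in the line and cubic surfaces}, Adv. Math. 381 (2021).

\bibitem[HKT09]{HKT09} P. Hacking, S. Keel and J. Tevelev, \emph{Stable pair, tropical, and log canonical compactifications of moduli spaces of del Pezzo surfaces}, Invent. Math. 178 (2009).

\bibitem[HL02]{HL02} G. Heckman and E. Looijenga, \emph{The moduli space of rational elliptic surfaces}, Adv. Stud. Pure Math. 36 (2002).

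\bibitem[HM26]{HM26} M. Hattori and Y. Maeda, \emph{K-moduli wall crossing and automorphic forms for the moduli space of rational elliptic surfaces}, arXiv:2610.10777.

\bibitem[HP10]{HP10} P. Hacking and Y. Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010).

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Li17]{Li17} C. Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. 166 (2017).

\bibitem[LWX19]{LWX19} C. Li, X. Wang and C. Xu, \emph{On the proper moduli spaces of smoothable K\"ahler--Einstein Fano varieties}, Duke Math. J. 168 (2019).

\bibitem[LWX21]{LWX21} C. Li, X. Wang and C. Xu, \emph{Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. 34 (2021).

\bibitem[OSS16]{OSS16} Y. Odaka, C. Spotti and S. Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler--Einstein metrics}, J. Differential Geom. 102 (2016).

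\bibitem[Xu25]{Xu25} C. Xu, \emph{K-stability of Fano varieties}, Cambridge University Press, 2025.

\bibitem[Zha23]{Zha23} J. Zhao, \emph{Compactifications of moduli of del Pezzo surfaces via line arrangement and K-stability}, arXiv:2301.12339.

\end{thebibliography}

\end{document}
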